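\documentclass[UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\psem}[1]{\llparenthesis#1\rrparenthesis}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\lett}{\mathbf{let}}
\newcommand{\inn}{\ \mathbf{in}\ }
\newcommand{\fix}{\mathbf{fix}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\metcppo}{\mathbf{MetCppo}}
\newcommand{\dobs}{d^{\mathrm{obs}}}
\newcommand{\dden}{d^{\mathrm{den}}}
\newcommand{\dint}{d^{\mathrm{int}}}
\newcommand{\deq}{d^{\mathrm{equ}}}

\title{On the Lattice of Graded Program Metrics}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
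\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
We compare program metrics for higher-order calculi with graded exponentials. For a linear lambda-calculus, Dal Lago, Hoshino and Pistone proved that the denotational metric, given by metric cpos, is bounded by the interactive metric, given by the Int-construction. They left open whether this remains true with graded exponentials, and how to define an interactive metric when grades are real numbers. We answer both questions. We first build an interactive model in which a grade $r$ is a measure space of copies of total mass $r$. For integer grades it is their model. We then prove that the interactive distance bounds the denotational one for all positive grades, in presence of recursion, sums and recursive types. The observational, denotational, interactive and equational metrics form a chain in which every inequality is strict. Our results cover deterministic Fuzz except for the additive product, which we do not treat, and the grade $0$, at which the bound fails in this model.
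\end{abstract}

\section{Introduction}

A program equivalence tells whether two programs differ, and a program metric tells by how much. For higher-order languages such a metric can be defined by quantifying over contexts~\cite{CDL}, by deriving approximate equations~\cite{DN}, or by interpreting programs in metric cpos~\cite{AGHKC}. Dal Lago, Hoshino and Pistone~\cite{DHP} added a fourth definition, based on the geometry of interaction~\cite{Girard}. Their main theorem orders the four metrics on a linear calculus $\Lambda_S$ over the reals:
\[
\dobs\le\dden<\dint\le\deq .
\]
The middle inequality is the hardest one. It says that no non-expansive functional, definable or not, can separate two programs by more than what is visible on their first-order wires.

The languages for which these metrics were designed are not linear. In Fuzz~\cite{RP}, a type $!_r\tau$ allows its inhabitant to be used with sensitivity $r$, where $r$ is a real number, and there are sums, recursion and recursive types. Here \cite{DHP} leaves two problems open.
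\begin{itemize}
\item Its long version extends both models to a calculus $\Lambda_S^!$ with integer grades and recursion, and shows that both distances dominate $\dobs$. The proof of $\dden\le\dint$ does not extend, and the authors leave undecided whether the inequality is true for $\Lambda_S^!$.
\item No interactive model is given for real grades. Lifting the scaling of metrics through the Int-construction would require a co-contraction, which metric cpos do not provide.
\end{itemize}

We solve both problems in one framework (Theorem~\ref{thm:main} and Figure~\ref{fig:results}). A grade $r$ becomes a measure space of copies of mass $r$, and the distance between two valuations of the wires becomes an integral. The counting measure gives back the model of $\Lambda_S^!$, and the Lebesgue measure gives a model for real grades.

\begin{figure}[t]
\centering\small
\begin{tabular}{lll}
Calculus & In \cite{DHP} & In this paper\\\hline
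\rule{0pt}{11pt}linear, every $S$ & $\dobs\le\dden<\dint\le\deq$ & $\dobs<\dden<\dint<\deq$\\
integer grades, recursion & $\dobs\le\dden$, \ $\dobs\le\dint$ & $\dobs<\dden<\dint<\deq$\\
real grades, sums, recursive types & no interactive model & $\dobs<\dden<\dint<\deq$
\end{tabular}
\caption{Comparison results. In the graded calculi, the interactive distance depends on how copies are indexed. The inequality $\dden<\dint$ holds for every indexing, while $\dint<\deq$ concerns the invariant metric of Definition~\ref{def:metrics}.}
\label{fig:results}
\end{figure}

The proof in \cite{DHP} rewrites one normal form into the other, a subterm at a time. With grades there may be no finite normal form, and programs with the same wiring may share their function calls differently (Example~\ref{ex:twins}). We instead run both programs against one denotational environment, and label their common interface with the values they exchange. A difference between two labels is then pushed along the evaluation of one program until it appears on first-order wires.

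Several ingredients come from earlier work. Reading an exponential as a family of reindexed copies is classical~\cite{AHS,Mazza}. Measure spaces and measure-rescaling maps appear in Seiller's geometry of interaction~\cite{Seiller}, though not as a model of sensitivity. Our labelling procedure is a form of operational game semantics~\cite{Lassen,Laird}. Our approximants go back to Wadsworth~\cite{Wadsworth}, and we prove their termination by $\top\top$-lifting~\cite{LS}.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:lang} presents the language, and Section~\ref{sec:models} its two models. The main theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:compare} proves the bound and Section~\ref{sec:strict} the strict inequalities.

\section{Preliminaries}\label{sec:prelim}

By a metric we mean an extended pseudo-metric. We put $0\cdot\infty=\infty\cdot0=0$. A \emph{metric cpo}~\cite{AGHKC} is an $\omega$-cpo with a metric such that
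\begin{equation}\label{eq:mcpo}
d\big(\textstyle\bigvee_n x_n,\bigvee_n y_n\big)\le\sup_n d(x_n,y_n)
\end{equation}
for all chains. The tensor product adds distances, function spaces have the supremum metric, and in a lifting $X_\bot$ the point $\bot$ is at distance $\infty$ from all others. Pointed metric cpos and continuous non-expansive maps form the category $\metcppo$. Least fixed points give it a trace~\cite{DHP}, so that the Int-construction~\cite{JSV} applies.

The trace is non-expansive in the map as well as in its argument. Indeed, take $f,f'\colon X\otimes Z\to Y\otimes Z$ and $x,x'\in X$, and put $\delta=d(f,f')+d(x,x')$. Let $z_0=\bot$ and $(y_n,z_{n+1})=f(x,z_n)$, and likewise with primes. Summing the inequalities $d(y_n,y_n')+d(z_{n+1},z_{n+1}')\le\delta+d(z_n,z_n')$ gives $\liminf d(y_n,y_n')\le\delta$, and we apply \eqref{eq:mcpo} to subsequences. Hence composition in $\mathbf{Int}(\metcppo)$ is non-expansive.

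A \emph{space} is a standard Borel space with a $\sigma$-finite measure, and $|X|$ is its mass. We use sums $X+Y$, products $X\times Y$, rescalings $cX$ for $0<c<\infty$, and the one-point space $\bullet$ of mass $1$. An \emph{embedding} is a measure-preserving Borel injection. Borel injections have Borel images, and two atomless spaces of the same positive mass are isomorphic~\cite[Theorems 15.1 and 17.41]{Kechris}.

\section{A Graded Programming Language}\label{sec:lang}

\subsection{Syntax and Operational Semantics}

We treat two systems of grades together: the \emph{discrete} grades $\{1,2,\dots,\infty\}$ and the \emph{continuous} grades $(0,\infty]$. We fix a set $S$ of functions $f\colon\bbR^k\to\bbR$, each with sensitivities $c_1,\dots,c_k\in(0,\infty)$ such that $|f(\vec a)-f(\vec b)|\le\sum_lc_l|a_l-b_l|$. In the discrete case all $c_l$ are $1$. The set $S$ contains addition and the real constants ($k=0$).

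It is convenient to present types in disjunctive normal form:
\[
A,B::=\bR\mid\Sigma\multimap\Sigma',\qquad
\Sigma::=\textstyle\sum_{i\in I}\Theta_i,\qquad
\Theta::=(r_1A_1,\dots,r_kA_k).
\]
The $r_l$ are grades, and the elements of $I\subseteq\bbN$ are the \emph{shapes} of $\Sigma$. The list $\Theta$ stands for $!_{r_1}A_1\otimes\dots\otimes{!_{r_k}A_k}$. This grammar is read coinductively, so types may be infinite. Terms are well-founded trees with finitely many free variables:
\[
\begin{array}{llll}
\text{Values}&V::=x\mid\overline f(V_1,\dots,V_k)\mid\lambda\cM\mid\fix\,h.\,\lambda\cM\mid\Omega
&\text{Tuples}&t::=\tup{i;V_1,\dots,V_k}\\
\text{Computations}&M::=t\mid V\,t\mid\lett_s\,M\inn\cM
&\text{Branchings}&\cM::=(\vec x_i.\,M_i)_{i\in I}
\end{array}
\]
Values have types $A$ and computations have types $\Sigma$. The tuple $\tup{i;\vec V}$ has type $\Sigma$ when $\vec V$ matches $\Theta_i$. A branching from $\Sigma$ to $\Sigma'$ has a branch $M_i:\Sigma'$ for each shape $i$ of $\Sigma$, with $\vec x_i$ matching $\Theta_i$. The other typing rules are the evident ones. The everywhere undefined function $\Omega$ has every arrow type. We omit $i$ when there is only one shape, and then write $\lett_s\,\vec x=M\inn M'$.

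The annotation $s$ is a grade, and is regarded as part of the typing derivation. The \emph{usage} of a variable $x$ is defined as follows, where the $r_l$ are the grades in the list of $t$ and $y\ne x$:
\begin{equation}\label{eq:usage}
\begin{gathered}
|x|_x=1,\quad|y|_x=|\Omega|_x=0,\quad|\overline f(\vec V)|_x=\textstyle\sum_lc_l|V_l|_x,\quad|t|_x=\sum_lr_l|V_l|_x,\\
|V\,t|_x=|V|_x+|t|_x,\qquad|\lett_s\,M\inn\cM|_x=s|M|_x+|\cM|_x,\\
|\lambda\cM|_x=|\cM|_x=\textstyle\sup_i|M_i|_x,\qquad|\fix\,h.\,\lambda\cM|_x=\infty\cdot|\cM|_x.
\end{gathered}
\end{equation}
A variable bound at an entry $rA$ must have usage at most $r$ in its branch if it is bound by $\lambda$, and at most $sr$ if it is bound by $\lett_s$. A \emph{program} is a well-typed term without $\Omega$ in which every call $V\,t$ is the subject of a $\lett$. The second condition is harmless, as any call can be wrapped in $\lett_1$.

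Evaluation contexts are given by $E::=[-]\mid\lett_s\,E\inn\cM$. For $t=\tup{i;\vec V}$, the \emph{steps} are
\begin{gather*}
E[(\lambda\cM)\,t]\to E[M_i[\vec V/\vec x_i]],\qquad
E[\lett_s\,t\inn\cM]\to E[M_i[\vec V/\vec x_i]],\\
E[(\fix\,h.\,\lambda\cM)\,t]\to E[M_i[\vec V/\vec x_i,\ \fix\,h.\,\lambda\cM/h]].
\end{gather*}
A computation that cannot step is a \emph{return} $t$, an \emph{external call} $E[x\,t]$, or of the form $E[\Omega\,t]$.

\subsection{Relation to Fuzz}\label{sec:fuzz}

Consider deterministic Fuzz as presented in \cite{AGHKC}, without the additive product and with positive scaling factors. A value of a type $\tau$ is a finite tree of pairs, boxes, injections and folds, whose leaves are reals and functions. Take these trees as shapes, and grade each leaf by the product of the grades of the boxes above it. This turns $\tau$ into a sum of lists $\tau^\flat$, with $(\sigma\multimap\tau)^\flat=(1(\sigma^\flat\multimap\tau^\flat))$.

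Once shapes are chosen for the free variables, a derivation translates to a computation. A variable becomes the tuple of its leaves, and a function becomes a tuple with one component. Every other rule first evaluates its immediate subterms by $\lett_s$, where $s$ is the factor by which the rule scales their environment. It then rearranges leaves, selects a branch, applies a primitive or makes a call. The equations \eqref{eq:usage} are the arithmetic that the rules perform on environments, so the result is well typed. The calculus $\Lambda_S^!$ of \cite{DHP} translates in the same way, with discrete grades and one shape for each type.

By abstracting the free variables, a judgement $\Gamma\vdash M:\tau$ becomes a closed program of type $\Gamma^\flat\multimap\tau^\flat$. It is therefore enough to compare closed programs of arrow type, which we denote by $F$ and $G$.

\section{Two Models of the Language}\label{sec:models}

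\subsection{The Denotational Model}

We use the call-by-value model of \cite{AGHKC}. The metric cpo $\sem\bR$ is $\bbR$ with the discrete order. The metric cpo $\sem\Sigma$ is the disjoint union, over the shapes, of the products $\prod_l\sem{A_l}$ with metric $\sum_lr_l\,d(a_l,b_l)$. Different shapes are at distance $\infty$. Finally, $\sem{\Sigma\multimap\Sigma'}$ consists of the continuous non-expansive maps $\sem\Sigma\to\sem{\Sigma'}_\bot$.

Infinite types are interpreted by bilimits, as in \cite{AGHKC}. We only use that the descriptions above hold for them, and that $\bigvee_n\pi_n=\mathrm{id}$. Here $\pi_n$ is the identity on reals and acts componentwise on tuples, while $\pi_0f=\bot$ and $\pi_{n+1}f=\pi_n\circ f\circ\pi_n$ on functions.

A term $T$ has the usual denotation $\sem T\gamma$ under a valuation $\gamma$. It is $|T|_x$-Lipschitz in $\gamma(x)$ and invariant under steps. The translation of Section~\ref{sec:fuzz} preserves denotations up to isometry.

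\subsection{The Interactive Model}

For a grade $r$, let $J_r$ be $\{i\in\bbN\mid i<r\}$ with the counting measure in the discrete case. In the continuous case let it be $[0,r)$ with the Lebesgue measure. We put $J_0=\emptyset$.

\subsubsection{An Informal Account}

An argument of grade $r$ is offered to a program in $J_r$ many copies, each of which can be used once. If $\mathrm{av}(y,z)=(y+z)/2$, the program
\[
\lambda k.\ \lett_{1/2}\,y=k\tup{\overline a}\inn\lett_{1/2}\,z=k\tup{\overline 1}\inn\tup{\overline{\mathrm{av}}(y,z)}
\]
uses $k$ at grade $1$. It sends the query $a$ to half of the copies of $k$ and the query $1$ to the other half. Replacing $a$ by $b$ changes its outputs on a set of mass $1/2$, so the distance is $|a-b|/2$. Different queries are never merged, which is why no co-contraction is needed. Termination is tracked by control signals, which visit the calls in order.

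\subsubsection{The Formal Construction}

\subparagraph{Wires.}
The \emph{arena} of a type $A$ is a tree of positive and negative nodes. Its root is a positive node of type $A$. A node $p$ of type $\Sigma\multimap\Sigma'$ has the following data attached to it.
\begin{itemize}
\item Its \emph{argument children} have the opposite polarity. They consist of a family $\{p\}\times J_r$ of nodes of type $B$ for each entry $rB$ of each list of $\Sigma$, and of one \emph{tag node} unless $\Sigma$ has exactly one shape.
\item Its \emph{result children} have the same polarity as $p$, and are obtained likewise from $\Sigma'$.
\item Its \emph{control wires} are two families $\{p\}\times J_1$, called \emph{start} and \emph{done} wires.
\end{itemize}
Tag nodes and nodes of type $\bR$ are the \emph{data wires}. The \emph{outputs} are the positive data wires, the done wires of positive nodes and the start wires of negative nodes. All other wires are \emph{inputs}. We give the root mass $1$ and use product measures, so that all these sets are spaces.

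For a space $W$ of wires, $L(W)$ consists of the Borel functions that give each wire a real, a shape or the signal $\top$, according to its kind, or else $\bot$. Distinct shapes are at distance $\infty$. We order $L(W)$ pointwise and put
\[
d(\xi,\zeta)=\int_Wd(\xi_w,\zeta_w)\,dw .
\]
This is a pointed metric cpo by Fatou's lemma, and $L(W+W')=L(W)\otimes L(W')$. The type $A$ denotes the object $(L(\mathrm{Out}),L(\mathrm{In}))$ of $\mathbf{Int}(\metcppo)$. We also call an element of $L(\mathrm{In})$ an input.

\subparagraph{Decorations.}
A \emph{decoration} of a term says which copy serves which use. It replaces the usages by \emph{use spaces} $\U_x$, obtained by reading \eqref{eq:usage} with spaces in place of numbers:
\begin{gather*}
\U_x(x)=\bullet,\quad\U_x(y)=\U_x(\Omega)=\emptyset,\quad\U_x(\overline f(\vec V))=\textstyle\sum_lc_l\U_x(V_l),\quad\U_x(t)=\sum_lJ_{r_l}\times\U_x(V_l),\\
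\U_x(V\,t)=\U_x(V)+\U_x(t),\qquad\U_x(\lett_s\,M\inn\cM)=X\times\U_x(M)+\U_x(\cM),\\
\U_x(\lambda\cM)=\U_x(\cM),\qquad\U_x(\fix\,h.\,\lambda\cM)=\textstyle\sum_{n\ge0}J_\infty^n\times\U_x(\cM).
\end{gather*}
The decoration consists of the following choices.
\begin{description}
\item[(D1)] For each $\lett_s$, a space $X$ of \emph{instances}, of mass $s$, and a \emph{route} $\kappa\colon J_1\to X\times J_1$. A route is a Borel injection that multiplies the measure by a constant in $(0,\infty)$.
\item[(D2)] For each branching $\cM$ and each $x$ free in it, a space $\U_x(\cM)$ with embeddings of all the $\U_x(M_i)$.
\item[(D3)] For each bound variable, an embedding of its use space into $J_r$, into $X\times J_r$ or into $J_\infty$, according as it is bound by $\lambda$, by $\lett$ or by $\fix$. Here $r$ is the grade of its entry.
\end{description}
Every program has a \emph{standard} decoration, in which $X=J_s$ and $\U_x(\cM)=J_{|\cM|_x}$, so that $|\U_x(T)|=|T|_x$. In the discrete case the embeddings exist by counting. In the continuous case they exist because the spaces to be embedded are atomless, every call being the subject of a $\lett$.

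\subparagraph{Networks.}
A decorated term is drawn as a network. The boundary of a value consists of the wires of its type, and that of a computation of type $\Sigma$ consists of the wires of $()\multimap\Sigma$. To these we add $\U_x$ copies of the wires of each free variable $x$, with polarities reversed.
\begin{itemize}
\item A variable is a bundle of plain wires, and $\Omega$ has no connections. The value $\overline f(\vec V)$ feeds the networks of the $V_l$ into a strict gate computing $f$.
\item The tuple $\tup{i;\vec V}$ consists of $J_{r_l}$ copies of each $V_l$ and the constant tag $i$. As a computation, it also joins each start wire to its done wire.
\item The call $V\,t$ joins $t$ to the argument wires of $V$.
\item A branching is a \emph{switch}. On the tag $\bot$ it connects nothing. On the tag $i$ it connects the network of $M_i$ along (D2) and (D3). With one shape it is always set. Its start wires pass through identity gates, which we call \emph{ticks}.
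\item In $\lambda\cM$ the switch reads the argument tag. The network of $\fix\,h.\,\lambda\cM$ is that of $\lambda\cM$ with $J_\infty$ copies of itself attached at $h$, unfolded infinitely.
\item The network of $\lett_s\,M\inn\cM$ has $X$ copies of $M$, whose results feed the variables bound by $\cM$. The start wire $\theta\in J_1$ is joined to the start wire $\kappa(\theta)$ of these copies, and their done wire $\kappa(\theta)$ to the start wire $\theta$ of $\cM$. The switch is set by \emph{majority}: it receives $i$ when the set of $\theta$ such that the instance of $\kappa(\theta)$ emits the tag $i$ has mass greater than $1/2$.
\end{itemize}
A wire without a source carries $\bot$. We write $\psem T$ for the map from inputs to outputs given by the least solution of the network of $T$.

\begin{proposition}\label{prop:model}
The map $\psem T$ is continuous and non-expansive, so it is a morphism of $\mathbf{Int}(\metcppo)$. If $V$ and $V'$ are closed decorated values and the program $C$ has a standard decoration, then
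\begin{equation}\label{eq:comp}
d(\psem{C[V/z]},\psem{C[V'/z]})\le|C|_z\cdot d(\psem V,\psem{V'}).
\end{equation}
\end{proposition}
\begin{proof}
Consider the continuous non-expansive maps that send Borel families of inputs to Borel families of outputs. They are closed under composition, tensor, trace, suprema of chains, rescaling of the measure, and selection by a tag. By Tonelli's theorem they are also closed under taking $X$ copies. They include the gates and the reindexings along embeddings. They include the routes, because distances on control wires are $0$ or $\infty$, and routes preserve and reflect null sets. They include the majority, because it ignores null sets and is defined by a strict inequality, which makes it continuous. Every $\psem T$ is built by these operations.

The map $\psem{C[V/z]}$ is the composite of $\psem C$ with $\U_z(C)$ copies of $\psem V$, for the decoration described in the next proof. This gives \eqref{eq:comp}.
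\end{proof}

Data wires and switches do not depend on control wires. Given an input, we \emph{resolve} a network by replacing each switch with the connections it makes, and each tag wire with the constant it carries. In a resolved network a control wire has at most one source and at most one target. Thus a single path leaves each control input, and it passes through ticks only. A resolved network is \emph{contained} in another if it arises from it by deleting gates and connections and contracting ticks.

\begin{lemma}\label{lem:step}
Let $M$ be decorated and let $M\to M'$. There are a decoration of $M'$ and embeddings $\U_y(M')\to\U_y(M)$ such that, under every input, the resolved network of $M'$ is contained in that of $M$. For each start wire of $M$, the first tick on its path is among those contracted.
\end{lemma}
\begin{proof}
We decorate a substitution $T[V/x]$ by keeping the choices (D1) and (D3), and by taking $\U_y(\cM[V/x])=\U_y(\cM)+\U_x(\cM)\times\U_y(V)$. By distributivity the same equation then holds for all subterms. The resulting network is that of $T$ with a copy of $V$ attached to each use of $x$, these copies being placed behind the switches of $T$.

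In each of the three redexes the switch receives the shape $i$ of $t$. So the resolved redex consists of the ticks, the network of $M_i$, and copies of the values to be substituted, attached along (D3). There are $J_{r_l}$ or $X\times J_{r_l}$ copies of $V_l$, and $J_\infty$ copies of the recursive function. Contract the ticks, and delete the copies that are not attached to a use in a selected branch. What remains contains the resolved reduct, and (D2) and (D3) give the embeddings of use spaces. Here we use that a switch which is set in the reduct is set the same way in the redex. This follows by induction on the stages of the least solution.

Finally, an evaluation context takes copies of the redex, and leads each start wire directly to a start wire of one of them.
\end{proof}

\begin{remark}\label{rem:dhp}
For discrete grades this construction contains the interactive model of $\Lambda_S^!$ in the long version of \cite{DHP}. There $n\cdot X$ consists of $n$ copies of $X$, together with copies of weight zero that we omit. The monad $X\otimes(K,K)$ contributes one start and one done wire. Dereliction, digging, contraction and weakening are injections between sets of copies, and they compose to the embeddings (D3). The distributive law of $n\cdot(-)$ over the monad is the route through the first instance. Scalar multiplication on $!_n\bR$, for finite $n$, is an $n$-ary primitive. So the interpretation of a derivation in \cite{DHP} is $\psem F$ for one decoration of its translation $F$, where subterms are sequenced in the order in which \cite{DHP} composes them.
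\end{remark}

\begin{example}\label{ex:twins}
Let $k:()\multimap(1\bR)$ have grade $3$, and consider
\begin{align*}
W_1&=\lambda k.\ \lett_2\,y=k\tup{}\inn\lett_1\,z=k\tup{}\inn\tup{y+(y+z)},\\
W_2&=\lambda k.\ \lett_1\,y=k\tup{}\inn\lett_2\,z=k\tup{}\inn\tup{y+(z+z)}.
\end{align*}
Split $J_3$ into three blocks of mass $1$. In both programs, let the three summands read the three blocks in order, and route the control through the first block and then the third. The two networks are equal. The middle block gets no control signal, and nothing records to which call it belongs.
\end{example}

\section{Four Metrics and Their Order}\label{sec:main}

The map $\psem F$ depends on a decoration, just as the interpretation in \cite{DHP} depends on a derivation. It respects steps only up to reindexing and deletion of copies. To get a metric that depends on the programs alone, we minimise over these choices. A \emph{conversion} is a step, an $\eta$-law or $\lett$-law of the computational lambda-calculus~\cite{Moggi}, or the evaluation of a primitive on numerals, applied at any position and in either direction.

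\begin{definition}\label{def:metrics}
Let $F$ and $G$ be closed programs of the same arrow type. We put $\dden(F,G)=d(\sem F,\sem G)$. We let $\dobs(F,G)$ be the supremum of the distances in $\bbR_\bot$ between the results of $C[F/z]$ and $C[G/z]$, divergence counting as $\bot$. Here $C$ ranges over the programs of type $(1\bR)$ whose only free variable is $z$, with $|C|_z\le1$.

A \emph{chain} from $F$ to $G$ is a finite sequence of closed programs in which consecutive members $F',G'$ are linked in one of the following ways:
\begin{description}
\item[(C1)] by a conversion, at cost $0$;
\item[(C2)] by $F'=C[\overline a/z]$ and $G'=C[\overline b/z]$, at cost $|C|_z\cdot|a-b|$;
\item[(C3)] by any choice of decorations, at cost $d(\psem{F'},\psem{G'})$.
\end{description}
The metric $\deq$ is the infimum of the costs of the chains using (C1) and (C2). The metric $\dint$ is the infimum for the chains using (C1) and (C3).
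\end{definition}

We write $d<d'$ when $d\le d'$ everywhere and $d\neq d'$.

\begin{theorem}\label{thm:main}
The following hold for both the discrete and the continuous grades.
\begin{enumerate}
\item For all closed programs $F,G$ of the same arrow type, and all their decorations,
\[
\dden(F,G)\le d(\psem F,\psem G).
\]
\item $\dobs<\dden<\dint<\deq$.
\end{enumerate}
\end{theorem}

By Remark~\ref{rem:dhp}, the first claim settles the question of \cite{DHP} for the two models of $\Lambda_S^!$ defined there, whichever derivations and reindexing bijections are chosen. We prove the first claim in the next section and the second in Section~\ref{sec:strict}.

\begin{remark}\label{rem:zero}
The first claim is false at grade $0$. In the model of \cite{AGHKC}, scaling by $0$ preserves infinite distances. So there is a non-expansive $k:(0(\bR\multimap\bR))\multimap()$ that converges exactly on the functions at finite distance from the identity. The programs that apply $k$ to $\lambda x.\tup x$ and to $\lambda x.\tup{\overline0}$ are then at denotational distance $\infty$. Since $J_0=\emptyset$, they have the same network.
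\end{remark}

\section{Comparing the Two Models}\label{sec:compare}

We shall approximate $F$ from below and leave $G$ unchanged. This calls for a one-sided distance, which we define first. We then construct the approximants, describe how a program labels its arena, and compare two such labellings.

\subsection{A One-Sided Distance}

We define the restriction $b|_a$ of $b$ to the part where $a$ is defined. On reals, and on tuples of different shapes, $b|_a=b$. On tuples of the same shape it acts componentwise. In a lifting it is $\bot$ if $a$ or $b$ is $\bot$. On functions, $(g|_f)(a)=g(a)|_{f(a)}$.

\begin{lemma}\label{lem:restrict}
These equations have a continuous solution with $b|_a\le b$. If $b'\le b$ and $d(a,b')<\infty$, then $b|_a=b'$.
\end{lemma}
\begin{proof}
Define $b|^n_a$ by the same equations, except that $g|^0_f=\bot$ and $(g|^{n+1}_f)(a)=g(a)|^n_{f(a)}$. By induction on $n$, the operation is continuous, it satisfies $b|^n_a\le b$, and
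\[
d(a,a')<\infty\quad\text{implies}\quad d(b|^n_a,b'|^n_{a'})\le d(b,b').
\]
This last property shows that $g|^{n+1}_f$ is non-expansive, so the next stage is well defined. On tuples we use that grades are positive, so that a finite distance has finite components. We let $b|_a=\bigvee_nb|^n_a$. If $b'\le b$ and $d(a,b')<\infty$, another induction gives $\pi_nb'\le b|^n_a\le b'$, and we pass to the limit.
\end{proof}

We put $e(a,b)=d(a,b|_a)$. On reals $e=d$. On tuples $e$ is $\sum_lr_l\,e(a_l,b_l)$, or $\infty$ if the shapes differ. On functions $e(f,g)=\sup_ae(f(a),g(a))$. Moreover $e(\bot,b)=0=e(a,a)$, and $e(a,\bot)=\infty$ for $a\ne\bot$.

\begin{lemma}\label{lem:e}
\begin{enumerate}
\item $e(f(a),g(b))\le e(f,g)+e(a,b)$.
\item $e(\bigvee_na_n,b)\le\sup_ne(a_n,b)$.
\item If $e(b,a)<\infty$, then $e(a,b)=d(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $b'=(g|_f)(b|_a)$ is below $g(b)$, and $d(f(a),b')\le e(f,g)+e(a,b)$. If this bound is finite, then $b'=g(b)|_{f(a)}$ by Lemma~\ref{lem:restrict}.
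(2) This follows from continuity and \eqref{eq:mcpo}.
(3) Let $a'=a|_b\le a$. Since $d(a',b)<\infty$, we have $b=b|_{a'}\le b|_a\le b$.
\end{proof}

\subsection{Approximants}

Let $\cT$ be the least set of terms that contains the values of type $\bR$ and the computations $E[\Omega\,t]$, and is closed under the following rules, where $\vec y$ and $\vec z$ are fresh.
\begin{itemize}
\item A value $V$ of arrow type is in $\cT$ if $V\tup{i;\vec y}\in\cT$ for all shapes $i$.
\item If $M\to M'$ and $M'\in\cT$, then $M\in\cT$.
\item A return is in $\cT$ if its components are.
\item An external call $E[x\,t]$ is in $\cT$ if the components of $t$ and all the $E[\tup{j;\vec z}]$ are.
\end{itemize}
We define truncated $\eta$-expansions. At type $\bR$ we put $\eta_nV=V$, and $\eta_n$ acts componentwise on tuples. At arrow types $\eta_0V=\Omega$ and
\[
\eta_{n+1}V=\lambda\big(\vec y.\ E_n[V\,\eta_n\tup{i;\vec y}]\big)_i,\qquad\text{where}\quad E_n=\lett_1\,[-]\inn\big(\vec z.\ \eta_n\tup{j;\vec z}\big)_j .
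\]
This $\lett$ is decorated with $X=\bullet$ and the identity route. The \emph{approximant} $F_n$ is obtained from $F$ in two stages. First we replace each $\fix\,h.\,\lambda\cM$ by $H_n$, where $H_0=\Omega$ and $H_{m+1}=\lambda\cM[H_m/h]$. Then we wrap in $\eta_n$ every abstraction and every occurrence of a variable of arrow type. Use spaces only shrink, so a decoration of $F$ induces one of $F_n$.

\begin{lemma}\label{lem:approx}
We have $\sem F=\bigvee_n\sem{F_n}$, $\psem{F_n}\le\psem F$ and $F_n\in\cT$.
\end{lemma}
\begin{proof}
The first claim follows by continuity from $\sem{\eta_nV}=\pi_n\sem V$. For the second, $\eta_nV$ only forwards some of the wires of $V$, and $H_n$ is a part of the infinite unfolding. All operations on networks are monotone.

For the third claim we define sets of values $\cG_m$. They contain all values of type $\bR$, and $\cG_0$ contains all values. A tuple is in $\cG_m$ if its components are. A context $E$ is \emph{$m$-good} if $E[t]\in\cT$ for all $t$ in $\cG_m$. A computation $M$ is \emph{$m$-good} if $E[M]\in\cT$ for all $m$-good $E$. A value $V$ of arrow type is in $\cG_{m+1}$ if $V\,t$ is $m$-good for all $t$ in $\cG_m$. We show by induction on $n$ that, for all $l,m\ge n$:
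\begin{enumerate}
\item[(a)] if $V\in\cG_l$, then $\eta_nV\in\cT$;
\item[(b)] if $V\in\cG_l$ or $V$ is a variable, then $\eta_nV\in\cG_m$.
\end{enumerate}
For $n=0$ this holds because $E[\Omega\,t]\in\cT$. For $n+1$, note that $(\eta_{n+1}V)\,t\to E_n[V\,\eta_nt]$ and $E_n[t']\to\eta_nt'$.

To prove (a), let $t$ consist of variables. Then $\eta_nt$ is in $\cG_{l-1}$ by (b), and $E_n$ is $(l-1)$-good by (a). Hence $E_n[V\,\eta_nt]\in\cT$.

To prove (b), let $t$ be in $\cG_{m-1}$ and let $E$ be $(m-1)$-good. If $V\in\cG_l$, then by (b) the tuple $\eta_nt$ is in $\cG_{l-1}$ and $E[E_n]$ is $(l-1)$-good, which suffices. If $V$ is a variable, then $E[E_n[V\,\eta_nt]]$ is an external call. Its arguments are in $\cT$ by (a). Its continuations step to $E[\eta_n\tup{j;\vec z}]$, which is in $\cT$ by (b).

Now take a term without $\fix$, wrap it as above, and substitute members of $\cG_n$ for its free variables. By induction on the term, computations become $n$-good, abstractions are in $\cG_{n+1}$ before they are wrapped, and values are in $\cG_n\cap\cG_{n+1}$ by (b). In the case of $\lett$, if $E$ is $n$-good then so is $E[\lett_s\,[-]\inn\cM]$, by the hypothesis on the branches. Applying (a) to the outermost wrapper gives $F_n\in\cT$.
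\end{proof}

\subsection{Labelling the Arena}

Fix a closed decorated value $H$ of arrow type. We let an environment explore $H$, and record the denotations that are exchanged as labels on the arena. From now on the constant tag of a tuple counts as one of its components, and as a value in $\cT$.

For a set $Q$ of nodes, $\arg Q$ and $\res Q$ are the sets of its argument and result children. To label $\arg Q$ or $\res Q$ \emph{with a tuple} $\tup{i;a_1,\dots,a_k}$ is to give the tag nodes the label $i$, and the nodes of the $l$-th entry of shape $i$ the label $a_l$.

A \emph{task} consists of the following data:
\begin{itemize}
\item a decorated value or computation $T$, a valuation $\gamma$, and a Borel set $Q$ of positive nodes;
\item for each free $x$, an embedding of $Q\times\U_x(T)$ into the negative nodes of the type of $x$; the nodes in the images are the \emph{resources};
\item an input $b$, called the \emph{base}, which is defined only on tag wires;
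\item for a computation, a \emph{start map} $k$ from $Q\times J_1$ to the control inputs.
\end{itemize}
Its \emph{territory} consists of the nodes at or below its resources, together with those at or below $Q$ for a value, and at or below $\res Q$ for a computation.

A \emph{state} of $H$ is a finite set of tasks with a partial labelling of the nodes. The initial state has the single task $H$ on the root, which is labelled $\sem H$. The other states are reached from it by finitely many of the following moves.
\begin{description}
\item[Split.] Replace a task by its restrictions to two complementary Borel subsets of $Q$.
\item[Open.] Take a task with a value $V$ of arrow type, and any element $a$ of its domain, of shape $i$. Label $\arg Q$ with $a$, and add these tags to the base. The task becomes $V\tup{i;\vec y}$, where the fresh $\vec y$ are valued by $a$ and have their resources in $\arg Q$. The start map enumerates the start wires of $Q$. The nodes of $Q$ are now \emph{opened}.
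\item[Step.] Perform a step, using the embeddings of Lemma~\ref{lem:step}.
\item[Return.] If $T=t$, label $\res Q$ with $\sem t\gamma$, and replace the task by value tasks on $\res Q$ for the components of $t$. Let $k^{\mathrm{out}}$ enumerate the done wires of $Q$.
\item[Call.] Suppose that $T=E[x\,t]$. Let $X$ be the product of the instance spaces in $E$, and let $\kappa\colon J_1\to X\times J_1$ be the composite of its routes. Since $X\subseteq\U_x(T)$, the space $Q\times X$ is embedded as a set $P$ of resources. The route $\kappa$ then gives maps $k^{\mathrm{out}}$ and $k^{\mathrm{in}}$ from $Q\times J_1$ to the start and the done wires of $P$. Label $\arg P$ with $\sem t\gamma$, and create value tasks on $\arg P$ for the components of $t$.

Let $a=\gamma(x)(\sem t\gamma)$. If $a=\bot$, the call \emph{fails} and the computation is dropped. Otherwise let $j$ be the shape of $a$, label $\res P$ with $a$, and add these tags to the base of the computation. It continues as $E[\tup{j;\vec z}]$ with start map $k^{\mathrm{in}}$, where the fresh $\vec z$ are valued by $a$ and have their resources in $\res P$.
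\end{description}
New value tasks inherit the valuation, the base as it was before the move, and their share of the resources. Every labelling is Borel and takes finitely many values. Each map $k^{\mathrm{out}}$ multiplies the measure by a positive constant.

\begin{lemma}\label{lem:inv}
Steps and successful calls preserve $\sem T\gamma$, and every state has these properties.
\begin{enumerate}
\item Territories are pairwise disjoint and avoid the bases. Bases agree with the labelling. The only labelled nodes in a territory are the resources, labelled by $\gamma$, and for a value the set $Q$, labelled $\sem T\gamma$. Every labelled positive node that is not opened lies in the set $Q$ of a value task.
\item Under every input extending the base of a task, $Q$ copies of the resolved network of $T$ are contained in that of $H$. Their boundary wires are identified with wires of the arena through $Q$, the resources and the start map.
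\item If the result children of a negative node $p$ are labelled with $a'$, then $p$ has a label $f$, its argument children are labelled with some $a$, and $a'=f(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on the moves. Each move divides one territory among its successors, and labels only unlabelled nodes of that territory. This gives (1), and shows that labels never change. Only Call creates the situation in (3).

For (2), Split and Return select parts of a network, and Step is Lemma~\ref{lem:step}. The network of $V\tup{i;\vec y}$ is that of $V$ with plain wires attached and the tag $i$ supplied, and the new base supplies this tag. For Call, the network of $x$ consists of plain wires. So the instances of $t$ are attached directly to $\arg P$, and the context $E$ to $\res P$ and to the control wires of $P$. Once the base fixes the tags in $\res P$ to be $j$, the part formed by $E$ is the network of $E[\tup{j;\vec z}]$, entered at the wires $k^{\mathrm{in}}$.
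\end{proof}

We record two consequences of (2), for an input $\xi$ extending the base. If $T$ is a value of type $\bR$ or a tag, and $\xi$ agrees with the labels of the resources, then $\psem H(\xi)$ equals $\sem T\gamma$ on $Q$. If $T$ is a return or an external call, then the path from $k(w)$ ends at the output $k^{\mathrm{out}}(w)$, for every $w\in Q\times J_1$.

\subsection{Proof of the Bound}

Let $F$ and $G$ be decorated closed programs of the same arrow type. Put $u=\psem F$ and $v=\psem G$, and assume that $\rho=d(u,v)$ is finite. Fix $n$. We compare tasks of $F_n$ with states of $G$.

The \emph{completion} of an input $\xi$ by an input $\zeta$ is equal to $\xi$ where $\xi$ is defined, and to $\zeta$ elsewhere. We first show that the two programs make their calls at the same nodes.

\begin{lemma}\label{lem:control}
Take computation tasks of $F_n$ and of $G$ on the same set $Q$, with $|Q|>0$. Suppose that their start maps agree almost everywhere, and that their bases agree almost everywhere on their common domain. If the first task is a return, then the second reaches a return after finitely many steps. If the first is an external call on $P$, then the second reaches an external call on some $P'$. In this case $|P\cap P'|>0$, and the two maps $k^{\mathrm{in}}$ agree almost everywhere.
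\end{lemma}
\begin{proof}
Let $\xi$ and $\zeta$ be the completions of the two bases by each other, so that $d(\xi,\zeta)=0$. Let $k$ and $k^{\mathrm{out}}$ belong to the first task. Choose a countable family $(B_l)$ of Borel sets of control inputs, such that every control input is the intersection of the members containing it. Let $\xi_l$ and $\zeta_l$ extend $\xi$ and $\zeta$ by $\top$ on $B_l$.

Since $d(u(\xi_l),v(\zeta_l))\le\rho$, these two outputs agree on almost all control wires. If $k(w)\in B_l$, then $u(\xi_l)$ is $\top$ at $k^{\mathrm{out}}(w)$, by Lemmas~\ref{lem:inv} and~\ref{lem:approx}. So for almost every $w$, the output $v(\zeta_l)$ is $\top$ at $k^{\mathrm{out}}(w)$ for all $l$ with $k(w)\in B_l$. In the network of $G$ resolved under $\zeta$, at most one input is connected to $k^{\mathrm{out}}(w)$. That input must therefore be $k(w)$.

Suppose that the second task could make infinitely many steps. By Lemma~\ref{lem:step} the path from $k(w)$ would cross infinitely many ticks, for almost every $w$, and so would reach no output. Hence the task stops. As $G$ contains no $\Omega$, it stops at a return or an external call. Only one path leaves $k(w)$, so the two maps $k^{\mathrm{out}}$ agree almost everywhere. Returns and calls use different kinds of outputs, so the two tasks are of the same kind. For calls, the start wires of $P\cap P'$ include the image of almost all of $Q\times J_1$, which has positive mass.
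\end{proof}

We now introduce two quantities. Let $\alpha$ be the labelling made by $F_n$, and let $c$ be a state of $G$ with labelling $\ell_c$. For a Borel set $Y$ of nodes, the \emph{discrepancy} on $Y$ is
\[
\Phi_c(Y)=\int_{Y\cap\dom\alpha\cap\dom\ell_c}e(\alpha(p),\ell_c(p))\,dp .
\]
It can only grow when $c$ makes moves. On a set of tag nodes it is $0$ or $\infty$.

For a base $b$ and a Borel set $Z$ of nodes disjoint from $\dom b$, the \emph{interactive error} on $Z$ is
\[
D_b(Z)=\sup_\xi\int_{\{j\in Z\,\mid\,j\text{ a data output},\ u(\xi)_j\ne\bot\}}d(u(\xi)_j,v(\xi)_j)\,dj .
\]
Here $\xi$ ranges over the inputs that extend $b$ and are otherwise defined only in $Z$. Clearly $D_b(Z)\le\rho$.

Let $Z_1,\dots,Z_m$ be disjoint subsets of $Z$. Let $b_1,\dots,b_m$ be compatible extensions of $b$ by wires of $Z\setminus\bigcup_lZ_l$. Then
\begin{equation}\label{eq:super}
D_{b_1}(Z_1)+\dots+D_{b_m}(Z_m)\le D_b(Z).
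\end{equation}
To see this, take the union of $m$ competing inputs. Since $\rho<\infty$, the output $v(\xi)$ is defined almost everywhere where $u(\xi)$ is. Defined outputs do not change when the input grows, so each of the $m$ integrals is preserved.

The next lemma says that the discrepancy of what a task produces is bounded by the discrepancy of what it consumes, plus the interactive error on its territory.

\begin{lemma}\label{lem:key}
Consider a task of $F_n$ with term $T\in\cT$, valuation $\gamma$, set $Q$, base $b$ and territory $Z$. Let $Y$ consist of its resources and of $\dom b$. Let $c$ be a state of $G$ in which no node of $Z$ is opened. Put
\[
\beta=D_b(Z)+\sup_{c'}\Phi_{c'}(Y),
\]
where $c'$ ranges over the states reachable from $c$ without opening nodes outside $Z$.
\begin{enumerate}
\item If $T$ is a value, then $\Phi_c(Q)\le\beta$.
\item Suppose that $T$ is a computation, and that $c$ has a computation task $(T',\gamma')$ on $Q$ with the same start map almost everywhere. Then $|Q|\cdot e(\sem T\gamma,\sem{T'}\gamma')\le\beta$.
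\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the derivation of $T\in\cT$.

We begin with an observation. Suppose that (1) is known for finitely many value tasks with disjoint territories $Z_l$, none containing an opened node. We can apply it to them in turn, each time starting from the state reached before. As discrepancies only grow, this gives
\begin{equation}\label{eq:many}
\textstyle\sum_l\Phi_c(Q_l)\le\sum_lD_{b_l}(Z_l)+\sup_{c'}\sum_l\Phi_{c'}(Y_l).
\end{equation}
The sets $Y_l$ may overlap in their bases. This does not affect the sum, because the discrepancy of a base is $0$ or $\infty$.

\emph{Values of type $\bR$, and tags.} All nodes of $Y$ are data wires. Let $\xi$ be the input given by $\alpha$ on $Y$, and let $\zeta$ be the input given by all the labels of $c$ on data inputs. On $Q'=Q\cap\dom\ell_c$ we have $\alpha=u(\xi)$ and $\ell_c=v(\zeta)$, by Lemmas~\ref{lem:inv} and~\ref{lem:approx}.

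Let $\xi'$ and $\zeta'$ be the completions of $\xi$ and $\zeta$ by each other. Then $d(\xi',\zeta')=\Phi_c(Y)$. By monotonicity $v(\zeta')=v(\zeta)$ on $Q'$. Likewise $v(\xi')=v(\xi)$ almost everywhere on $Q'$, since $v(\xi)$ is defined almost everywhere there. As $v$ is non-expansive,
\[
\Phi_c(Q)\le\int_{Q'}d(u(\xi)_j,v(\xi)_j)\,dj+\int_{Q'}d(v(\xi')_j,v(\zeta')_j)\,dj\le D_b(Z)+\Phi_c(Y).
\]

\emph{Values of arrow type.} The nodes of $Q\cap\dom\ell_c$ are not opened in $c$, so they lie in finitely many value tasks of $c$. We split the tasks on both sides accordingly. By \eqref{eq:many} and \eqref{eq:super} it suffices to treat one piece. So we may assume that $c$ has a value task on exactly $Q$, with label $g$.

Put $f=\sem T\gamma$, so that $\Phi_c(Q)=\sup_a|Q|\cdot e(f(a),g(a))$. Given $a$, open both tasks with $a$. The two computations have the same start map, and they denote $f(a)$ and $g(a)$. We apply the induction hypothesis (2). The new resources and base wires lie in $\arg Q$, where the two labellings agree, so they add no discrepancy. With \eqref{eq:super} we get $|Q|\cdot e(f(a),g(a))\le\beta$.

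\emph{Computations.} We may assume that $|Q|>0$ and $\sem T\gamma\ne\bot$, as otherwise the left-hand side is $0$. This excludes $T=E[\Omega\,t]$. We may also assume that $\Phi_c(\dom b)=0$, as otherwise $\beta=\infty$. If $T$ can step, the induction hypothesis applies, since the territory and the resources only shrink. In the two remaining cases Lemma~\ref{lem:control} applies, and we let $T'$ make the steps it provides.

\emph{Return.} Both tasks return, and $G$ reaches a state $c_1$. By the description of $e$ on tuples, $|Q|\cdot e(\sem T\gamma,\sem{T'}\gamma')=\Phi_{c_1}(\res Q)$. If the shapes differ, the tag nodes make both sides infinite. We conclude by \eqref{eq:many} for the components of $T$, and by \eqref{eq:super}.

\emph{External call.} Both tasks make their calls, on $P$ and $P'$, and $G$ reaches a state $c_1$. The call of $F_n$ succeeds because $\sem T\gamma\ne\bot$. Let $f$ be its function and $a$ its argument.

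Consider a state $c_2$ reachable from $c_1$, and a node $p\in P$ that has label $g$ in $c_2$ and whose argument children are labelled with $a'$. The discrepancy over these children integrates to $e(a,a')$. If the result children are labelled, their discrepancy integrates to $e(f(a),g(a'))$, by Lemma~\ref{lem:inv}(3). We integrate Lemma~\ref{lem:e}(1) over $p$ and obtain
\begin{equation}\label{eq:call}
\Phi_{c_2}(\res P)\le\Phi_{c_2}(P)+\Phi_{c_2}(\arg P).
\end{equation}

Suppose that the call of $G$ fails. Then $e(f(a),g(a'))=\infty$ on $P\cap P'$, which has positive mass. By Lemma~\ref{lem:e}(1), $\Phi_{c_1}(P)+\Phi_{c_1}(\arg P)=\infty$. We have $P\subseteq Y$. Applying \eqref{eq:many} to the arguments of the call of $F_n$ gives $\beta=\infty$.

Suppose that the call of $G$ succeeds. The two continuations have the same denotations as $T$ and $T'$, and their start maps agree almost everywhere. Let $b_1$, $Z_1$ and $Y_1$ belong to the continuation of $F_n$, so that $Y_1\subseteq Y\cup\res P$. The induction hypothesis (2) and \eqref{eq:call} give
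\[
|Q|\cdot e(\sem T\gamma,\sem{T'}\gamma')\le D_{b_1}(Z_1)+\sup_{c_2}\big(\Phi_{c_2}(Y_1\cap Y)+\Phi_{c_2}(P)+\Phi_{c_2}(\arg P)\big).
\]
The states $c_2$ have opened new nodes only in $Z_1$, which is disjoint from the territories of the arguments. So we can apply \eqref{eq:many} to the arguments, starting from $c_2$. This replaces $\Phi_{c_2}(\arg P)$ by their interactive errors and by the discrepancies of their resources and bases. These resources, the set $P$ and the set $Y_1\cap Y$ are disjoint subsets of $Y$. Together with \eqref{eq:super}, this bounds the right-hand side by $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We may assume that $\rho<\infty$. Apply Lemma~\ref{lem:key}(1) to the initial task of $F_n$ and the initial state of $G$. The root has mass $1$ and $Y$ is empty, so $e(\sem{F_n},\sem G)\le\rho$. Lemmas~\ref{lem:approx} and~\ref{lem:e}(2) give $e(\sem F,\sem G)\le\rho$. By symmetry $e(\sem G,\sem F)$ is finite. Hence $d(\sem F,\sem G)\le\rho$ by Lemma~\ref{lem:e}(3).
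\end{proof}

\section{Separating the Metrics}\label{sec:strict}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We first prove the three weak inequalities. The inequality $\dobs\le\dden$ follows from adequacy, that is, from the termination of closed programs $M$ with $\sem M\ne\bot$. Adequacy is proved for Fuzz in \cite{AGHKC}. For our syntax it follows from Lemmas~\ref{lem:approx} and~\ref{lem:control}, with $F=G=\lambda().M$. Conversions preserve denotations, so the first claim of the theorem gives $\dden\le\dint$. By \eqref{eq:comp}, a link (C2) can be replaced by a link (C3) of no greater cost. Hence $\dint\le\deq$.

For strictness we use the \emph{counter model}. It is the denotational model applied after the state-passing translation, which replaces each $\Sigma\multimap\Sigma'$ by $\bbN\times\Sigma\multimap\bbN\times\Sigma'$. Here $\bbN\times\Sigma$ is a sum of copies of $\Sigma$. The translation does not change usages. So the counter model validates conversions, and its distance across a link (C2) is at most the cost of the link.

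\emph{$\dobs\ne\dden$.} Let $k:(\infty\bR)\multimap()$ and $Z_a=\lambda k.\ \lett_1\,()=k\tup{\overline a}\inn\tup{}$. Any partial function is a possible value of $k$, so $\dden(Z_0,Z_1)=\infty$. Now replace $\overline a$ by a variable $w$, and evaluate $C[Z_w/z]$. Steps do not inspect reals, so the evaluation is the same for all values of $w$. Every occurrence of $w$ lies inside a subject of type $()$ of some $\lett$. Steps preserve this property, because such a $\lett$ is contracted only when its subject is $\tup{}$. A returned value of type $\bR$ contains no $\lett$, and hence no $w$. Thus $\dobs(Z_0,Z_1)=0$.

\emph{$\dden\ne\dint$.} Let $k:()\multimap()$ have grade $2$. Let $K_1$ and $K_2$ be the programs that take $k$, call it once and twice respectively, and return. Clearly $\dden(K_1,K_2)=0$. For a program $F$ of this type, let $\varphi(F)\in\bbN_\bot$ be the final counter when it starts at $0$ and $k$ increments it. Conversions preserve $\varphi$.

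Suppose that $\varphi(F)=m\in\bbN$ and $d(\psem F,\psem G)<\infty$. By continuity $\varphi(F_n)=m$ for some $n$. Since $F_n\in\cT$, it makes $m$ external calls and then returns. Open $F_n$ and $G$ with the convergent $k$, and apply Lemma~\ref{lem:control} $m+1$ times. It shows that $G$ does the same, so $\varphi(G)=m$. As $\varphi(K_1)=1$ and $\varphi(K_2)=2$, we get $\dint(K_1,K_2)=\infty$.

\emph{$\dint\ne\deq$.} The programs of Example~\ref{ex:twins} satisfy $\dint(W_1,W_2)=0$. In the counter model, let $k$ return $c$ times the counter and then increment it. Starting from $0$, the results are $c$ and $2c$. Since $c$ is arbitrary, $\deq(W_1,W_2)=\infty$.
\end{proof}

The last separation survives the addition of any true first-order equations to the conversions, since the counter model validates them.

We finally return to the linear calculus $\Lambda_S$, with the metrics and the basic equational theory of \cite{DHP}. There the first inequality of the chain was shown to be strict for $S=\emptyset$, and the last one was not separated.

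\begin{proposition}
On $\Lambda_S$ we have $\dobs<\dden$ and $\dint<\deq$, for every $S$.
\end{proposition}
\begin{proof}
Write $\neg\tau$ for $\tau\multimap\mathbf I$. Consider the chain $0<1<\top$, with unit $1$, absorbing element $0$ and $\top\otimes\top=\top$. It is a symmetric monoidal closed poset. Interpreting $\bR$ by $\top$ validates all the constants, and shows that $\neg\bR$ has no closed term. So the terms $k:\neg\bR\vdash\lett\ \ast\ \mathbf{be}\ k\,\overline0\inn\overline a:\bR$, for $a=0,1$, are at logical distance $0$. The logical and observational metrics coincide~\cite{DHP}. The denotational distance of these terms is $1$.

For the second inequality we use the triple dual of Kelly and Mac Lane~\cite{KM}. For $x:\neg\neg\neg\bR$, the terms $x$ and $\lambda y.\,y\,(\lambda r.\,x\,(\lambda k.\,k\,r))$ are equal in every compact closed category, so their interactive distance is $0$. Now interpret $\Lambda_S$ in vector spaces, with $\bR$ of infinite dimension and all numerals and primitives zero. Every derivable judgement $M\approx_rN$ becomes an equality there. The two terms differ, because the dual of $\bR$ is not reflexive. So their equational distance is $\infty$.
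\end{proof}

\section{Conclusion}

We have shown that the interactive distance bounds the denotational one in presence of graded exponentials, and we have extended the interactive model to real grades, sums and recursive types. In the resulting chain of four metrics, no two coincide.

This falls short of the whole of Fuzz in two respects. At grade $0$ the bound is false for our model (Remark~\ref{rem:zero}). The additive product is not treated at all. Its call-by-value pairs evaluate both components on a single budget, and we do not know how to give both evaluations copies of positive mass. We have also left aside probabilistic choice and primitives of infinite sensitivity, such as comparison of reals. Since $\dobs<\dden$, neither of the two models is fully abstract, and the question of full abstraction raised in \cite{DHP} is not answered here.

\begin{thebibliography}{99}
\bibitem{AHS} S. Abramsky, E. Haghverdi and P. Scott. Geometry of interaction and linear combinatory algebras. \emph{Math. Struct. Comput. Sci.} 12(5), 2002.
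\bibitem{AGHKC} A. Azevedo de Amorim, M. Gaboardi, J. Hsu, S. Katsumata and I. Cherigui. A semantic account of metric preservation. In \emph{POPL}, 2017. arXiv:1702.00374.
\bibitem{CDL} R. Crubill\'e and U. Dal Lago. Metric reasoning about $\lambda$-terms: the affine case. In \emph{LICS}, 2015.
\bibitem{DN} F. Dahlqvist and R. Neves. A complete V-equational system for graded lambda-calculus. arXiv:2304.02082, 2023.
\bibitem{DHP} U. Dal Lago, N. Hoshino and P. Pistone. On the lattice of program metrics. In \emph{FSCD}, LIPIcs, article 20, 2023. Long version: arXiv:2302.05022.
\bibitem{Girard} J.-Y. Girard. Geometry of interaction I: interpretation of System F. In \emph{Logic Colloquium '88}, 1989.
\bibitem{JSV} A. Joyal, R. Street and D. Verity. Traced monoidal categories. \emph{Math. Proc. Cambridge Philos. Soc.} 119(3), 1996.
\bibitem{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
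\bibitem{KM} G. M. Kelly and S. Mac Lane. Coherence in closed categories. \emph{J. Pure Appl. Algebra} 1(1), 1971.
\bibitem{Laird} J. Laird. A fully abstract trace semantics for general references. In \emph{ICALP}, 2007.
\bibitem{Lassen} S. B. Lassen. Eager normal form bisimulation. In \emph{LICS}, 2005.
\bibitem{LS} S. Lindley and I. Stark. Reducibility and $\top\top$-lifting for computation types. In \emph{TLCA}, 2005.
\bibitem{Mazza} D. Mazza. An infinitary affine lambda-calculus isomorphic to the full lambda-calculus. In \emph{LICS}, 2012.
\bibitem{Moggi} E. Moggi. Computational lambda-calculus and monads. In \emph{LICS}, 1989.
\bibitem{RP} J. Reed and B. C. Pierce. Distance makes the types grow stronger: a calculus for differential privacy. In \emph{ICFP}, 2010.
\bibitem{Seiller} T. Seiller. Interaction graphs: graphings. arXiv:1405.6331; and Interaction graphs: exponentials. arXiv:1312.1094.
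\bibitem{Wadsworth} C. P. Wadsworth. The relation between computational and denotational properties for Scott's $D_\infty$-models of the lambda-calculus. \emph{SIAM J. Comput.} 5(3), 1976.
\end{thebibliography}

\end{document}
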